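\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Merging unicorns]{Merging unicorns and uniform hyperbolicity for arc graphs and curve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that connected curve graphs are $13$--hyperbolic and that arc graphs are $6$--hyperbolic. It consists of one surgery on unicorn arcs and one counting argument. It needs neither unicorn paths nor a separate hyperbolicity criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected oriented surface. Its \emph{curve graph} $\C(S)$ has a vertex for each homotopy class of essential simple closed curves, and an edge of length $1$ for each pair of classes with disjoint representatives. Masur and Minsky \cite{MM1} showed that this graph is Gromov hyperbolic, a fact on which much of the geometry of mapping class groups rests. Hensel, Przytycki and Webb \cite{HPW} showed that it is $17$--hyperbolic whenever it is connected. We give a simpler proof of their theorem, which also lowers the constant.

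\begin{theorem}\label{thm:curve}
Every connected curve graph $\C(S)$ is $13$--hyperbolic.
\end{theorem}

The terminology is that of \cite{HPW}. A triangle of geodesic edge-paths is \emph{$k$--centred} if some vertex lies within distance $k$ of all three sides. A connected graph is \emph{$k$--hyperbolic} if all such triangles are $k$--centred.

Other proofs of hyperbolicity are due to Bowditch \cite{Bow1} and Hamenst\"adt \cite{Ham}. Constants independent of $S$ were also obtained by Aougab \cite{A}, Bowditch \cite{Bow2}, and Clay, Rafi and Schleimer \cite{CRS}. The shortest proofs we know are the one in \cite{HPW} and its variant for closed surfaces by Przytycki and Sisto \cite{PS}. The first arranges unicorn arcs into paths, shows by an analysis of half-bigons that these paths are essentially closed under taking subpaths, and then bootstraps a logarithmic estimate. The second shows that bicorn curves span connected subgraphs forming slim triangles. It then invokes a criterion of Masur and Schleimer \cite{MS}, proved in \cite[Prop~3.1]{Bow2} by a similar bootstrap. Using bicorns, Katayama and Kuno \cite{KK} reached the constant $15$ for closed surfaces, with one exception.

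We keep the unicorn arcs, which go back to \cite{Hat,HOP}, and the surgery lemma of \cite{HPW}, but treat the unicorns between two arcs merely as a set. The centre of a triangle comes from an extremal choice (Section~\ref{sec:unicorn}). The subpath lemma and the bootstrap are replaced by a single count (Section~\ref{sec:arc}). The usual logarithmic estimate \cite[Prop~III.H.1.6]{BH} merges all steps of a path in pairs, losing $1$ in each round. We merge the distant steps first, where the loss does no harm. A geodesic of any length is reduced in this way to $32$ steps, and only the last five rounds cost anything. Such a schedule is familiar from binary coding \cite{Huf}, and Frink's chain inequality \cite{Fr} is a close relative. The passage from arcs to curves (Section~\ref{sec:curve}) follows \cite{HPW}. We prove everything that we take from that paper. Along the way we obtain the following for the arc graph $\A(S)$.

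\begin{theorem}\label{thm:arc}
Every arc graph $\A(S)$ is $6$--hyperbolic.
\end{theorem}

Hyperbolicity of $\A(S)$ is due to Masur and Schleimer \cite{MS}; see also \cite{HH}. The constant in \cite{HPW} is $7$.

\section{Preliminaries}

We regard the boundary components of $S$ as punctures, and write $\bar S$ for the closed surface obtained by filling them in. Curves are simple, and arcs are simple and run from a puncture to a puncture. A curve is \emph{essential} if it bounds no disc with at most one puncture. An arc is \emph{essential} if it cannot be homotoped into a puncture. The \emph{arc graph} $\A(S)$ is defined like $\C(S)$, with essential arcs in place of curves. We write $|\cdot,\cdot|$ for the distance in $\A(S)$ and $|\cdot,\cdot|_\C$ for the distance in $\C(S)$.

We use only the following standard facts. The graph $\C(S)$ is empty or has no edges if $S$ is a sphere with at most four punctures or a torus with at most one. Otherwise it is connected \cite[Thm~4.3]{FM}. The graph $\A(S)$ is connected when nonempty \cite{Hat}, and it has at most one vertex if $\chi(S)\geq 0$.

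So we assume $\chi(S)<0$ and fix a complete hyperbolic metric of finite area. Each vertex of $\A(S)$ or $\C(S)$ is represented by a unique simple geodesic. Distinct such geodesics meet transversally in finitely many points, and they are disjoint if their classes have disjoint representatives \cite[Ch~1]{FM}. We orient every geodesic arc once and for all. An \emph{initial segment} of such an arc is its part from the starting puncture up to some point.

\section{Unicorn arcs}\label{sec:unicorn}

\begin{defin}
Let $a,b$ be geodesic arcs. The set $U(a,b)=U(b,a)$ of \emph{unicorn arcs} consists of $a$, $b$, and all arcs $a'\cup b'$, where $a'\subset a$ and $b'\subset b$ are initial segments that end at the same point and are otherwise disjoint. We call $a'$ the \emph{$a$--part} and $b'$ the \emph{$b$--part}. The arcs $a$ and $b$ themselves have one part equal to the whole arc and the other part empty.
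\end{defin}

The arc $a'\cup b'$ is essential, since otherwise lifting it would give two distinct geodesics in $\mathbb{H}^2$ sharing both a point and an ideal point. Thus unicorn arcs represent vertices of $\A(S)$. The set $U(a,b)$ is finite, and it equals $\{a,b\}$ if $a,b$ are disjoint or equal.

Here is the surgery of \cite[Lem~3.3]{HPW}. We record in addition that it shrinks a part.

\begin{lemma}\label{lem:surgery}
Let $a,b,d$ be geodesic arcs and let $c\in U(a,b)$. There is $c^*\in U(a,d)\cup U(d,b)$ with $|c,c^*|\leq 1$. If $a,b,d$ are distinct, we can require that either $c^*\in U(a,d)$, or the $b$--part of $c^*$ is strictly contained in that of $c$.
\end{lemma}

\begin{proof}
If $d\in\{a,b\}$, take $c^*=c$. If $d$ misses $c$, take $c^*=d\in U(a,d)$. Otherwise let $d'$ be the initial segment of $d$ ending at its first point $\sigma$ on $c$. If $\sigma$ lies on the $a$--part of $c$, let $e$ be the initial segment of $a$ ending at $\sigma$. If not, let $e$ be the initial segment of $b$ ending at $\sigma$, which is then strictly contained in the $b$--part of $c$. In both cases $e\subset c$, so $c^*=e\cup d'$ is a unicorn arc. Pushing $e$ to the side of $c$ from which $d'$ arrives makes $c^*$ disjoint from $c$.
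\end{proof}

This already provides centres; compare \cite[Lem~3.4]{HPW}.

\begin{lemma}\label{lem:centre}
For any geodesic arcs $a,b,d$, some arc lies within distance $1$ of each of $U(a,b)$, $U(d,b)$ and $U(a,d)$.
\end{lemma}

\begin{proof}
If two of $a,b,d$ coincide, take that arc. Otherwise consider the arcs of $U(a,b)\cup U(d,b)$ lying within distance $1$ of both these sets. The arc $b$ is one of them. Let $c$ be one with the smallest $b$--part, and assume by symmetry that $c\in U(a,b)$. The arc $c^*$ of Lemma~\ref{lem:surgery} cannot lie in $U(d,b)$ and have a smaller $b$--part, by the choice of $c$. Hence $c^*\in U(a,d)$, and $c$ is the required arc.
\end{proof}

\section{Arc graphs are $6$--hyperbolic}\label{sec:arc}

The next proposition is the heart of both theorems. Consecutive arcs in it are allowed to intersect.

\begin{prop}\label{prop:merge}
Let $a_0,\ldots,a_n$ be geodesic arcs, with $n\geq 1$, and let $c\in U(a_0,a_n)$. Put $h_i=|c,U(a_{i-1},a_i)|$, and suppose that
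\begin{equation}\label{eq:spread}
|i-j|\leq 2h_i+2h_j+2\qquad\text{for all } 1\leq i,j\leq n.
\end{equation}
Then $h_i\leq 5$ for some $i$.
\end{prop}

\begin{proof}
We consider subsequences that start with $a_0$ and end with $a_n$. A \emph{step} of a subsequence is a pair $(a_i,a_j)$ of consecutive terms. Its \emph{height} is $|c,U(a_i,a_j)|$, and it is \emph{original} if $j=i+1$. To \emph{merge} two consecutive steps is to delete their common term. By Lemma~\ref{lem:surgery}, merging two steps of height $\geq t+1$ gives a step of height $\geq t$.

\smallskip
\noindent\textbf{Claim.} \emph{For each integer $t\geq 0$ there is a subsequence with at most $4t+8$ steps, in which every step is original or has height $\geq t$.}
\smallskip

For $t\geq n$ take the whole sequence. We continue by downward induction, so suppose we have a subsequence for $t+1$, with $m\leq 4t+12$ steps. Its steps of height $\leq t$ are original. By \eqref{eq:spread}, they lie in a (possibly empty) block of $s\leq 4t+3$ consecutive steps. Keep this block. On each side of it, merge the steps in pairs, leaving at most one unpaired. The merged steps have height $\geq t$, and the total number of steps is now at most
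\[
s+\frac{m-s+2}{2}=\frac{m+s+2}{2}\leq 4t+8+\frac12 .
\]
This proves the claim.

Suppose that all $h_i\geq 6$. The claim for $t=6$ gives a subsequence with at most $32$ steps, all of height $\geq 6$. Five rounds of merging in pairs reduce it to the single step $(a_0,a_n)$, which therefore has height $\geq 1$. This contradicts $c\in U(a_0,a_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
Let $a_0,\ldots,a_n$ be a geodesic in $\A(S)$ and let $c\in U(a_0,a_n)$. We have $U(a_{i-1},a_i)=\{a_{i-1},a_i\}$, so the triangle inequality gives $|i-j|\leq h_i+h_j+1$. By Proposition~\ref{prop:merge}, the arc $c$ is within distance $5$ of the geodesic; for $n=0$ this is trivial. Hence any geodesic triangle $abd$ is $6$--centred at the arc from Lemma~\ref{lem:centre}.
\end{proof}

\section{Curve graphs are $13$--hyperbolic}\label{sec:curve}

Assume that $\C(S)$ is nonempty and connected, so that $S$ is neither a sphere with at most four punctures nor a torus with at most one. We recall how arcs determine curves; see \cite[Lem~2.2]{MM2} and \cite[Rem~5.1]{HPW}.

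\begin{lemma}\label{lem:r}
There is a map $r$ from the vertices of $\A(S)$ to those of $\C(S)$ such that $|r(c),r(c^*)|_\C\leq 2|c,c^*|$ for all arcs $c,c^*$, and $|r(c),x|_\C\leq 1$ for every essential curve $x$ disjoint from $c$.
\end{lemma}

\begin{proof}
Take one or two disjoint essential arcs whose closures form a connected graph in $\bar S$, with $v$ vertices and $e\leq 2$ edges. Let $N$ be its regular neighbourhood. If $N$ is planar, then one of its $e+2-v$ boundary curves is essential. Indeed, otherwise each bounds a disc with at most one puncture. Such a disc contains no essential arc, so it lies outside $N$. Then $S$ is a sphere with at most $v+(e+2-v)\leq 4$ punctures, which we have excluded.

For a single arc $c$ the neighbourhood is planar. Let $r(c)$ be one of its essential boundary curves; the second assertion is then clear. For the first, it suffices to treat disjoint arcs $c,c^*$. If they share no puncture, then $r(c)$ and $r(c^*)$ are disjoint. Otherwise form $N$ for the pair. If $N$ is planar, its essential boundary curve misses both $r(c)$ and $r(c^*)$. If not, then $c,c^*$ close up to loops crossing once, at their common puncture, so $r(c)$ and $r(c^*)$ cross once. The boundary of a regular neighbourhood of $r(c)\cup r(c^*)$ misses both, and it is essential because $S$ is not a once punctured torus.
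\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Let $T=abd$ be a geodesic triangle in $\C(S)$, with all its vertices realised as closed geodesics.

Suppose first that $S$ has a puncture. Any two disjoint or equal essential curves are missed by some essential arc: travel from the puncture until just before hitting one of them, go once around parallel to it, and return. In particular there are geodesic arcs $\bar a,\bar b,\bar d$ missing $a,b,d$, respectively. Let $o$ be the arc that Lemma~\ref{lem:centre} gives for $\bar a,\bar b,\bar d$. We show that $r(o)$ is within distance $13$ of each side of $T$. By symmetry it suffices to consider the side $a=x_1,\ldots,x_n=b$.

Choose $c\in U(\bar a,\bar b)$ with $|o,c|\leq 1$. Put $a_0=\bar a$ and $a_n=\bar b$, and for $0<i<n$ choose a geodesic arc $a_i$ missing $x_i$ and $x_{i+1}$. The curve $x_i$ misses $a_{i-1}\cup a_i$, hence it misses every arc of $U(a_{i-1},a_i)$. With $h_i=|c,U(a_{i-1},a_i)|$, Lemma~\ref{lem:r} gives
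\[
|r(c),x_i|_\C\leq 2h_i+1 .
\]
Thus $|i-j|=|x_i,x_j|_\C\leq 2h_i+2h_j+2$, which is \eqref{eq:spread}. By Proposition~\ref{prop:merge} we have $h_i\leq 5$ for some $i$, and then
\[
|r(o),x_i|_\C\leq |r(o),r(c)|_\C+|r(c),x_i|_\C\leq 2+11=13 .
\]

Now suppose that $S$ is closed. Puncture it at a point outside the finitely many curves of $T$, obtaining a surface $S'$. These curves form a triangle $T'$ of edge-paths in $\C(S')$. Filling in the puncture keeps essential curves essential and disjoint curves disjoint. So it defines a map $\C(S')\to\C(S)$ that does not increase distances and sends $T'$ to $T$. It follows that the sides of $T'$ are geodesics. By the previous case $T'$ is $13$--centred, and hence so is $T$.
\end{proof}

\end{document}
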